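\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Source-free integration at any order on the four-point cell.\\
Wave-forms from generic orbits of EMRIs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point mass orbiting a non-rotating black hole drives the Regge-Wheeler-Zerilli (RWZ) equation through a singular source. The simplest time-domain scheme for this equation relates the four corners of a null cell and is of second order. Higher orders have required more nodes and more operations per cell. We show that the four corners suffice at every order. The potential and the jump conditions are replaced by step-dependent ones, given by an explicit recursion. The scheme then computes a local transform of the wave-function, and this transform is the identity at infinity. For every bound geodesic with a smoothly switched-on source and every $N$, we prove that the wave-form and the fluxes at infinity have error $\cO(h^{2N})$, where $h$ is the grid step. The constant does not depend on the duration of the evolution. A local inversion gives the same order at any radius and on both sides of the particle. For a switch-on of Gevrey class $\sigma>1$ and $N\propto h^{-1/\sigma}$, the wave-form error is $\cO(\exp(-ch^{-1/\sigma}))$. In all cases, a cell not crossed by the particle costs one multiplication and two additions.
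\end{abstract}

\maketitle

\section{Introduction and motivations}

In an Extreme Mass Ratio Inspiral (EMRI), a compact star completes up to some $10^5$ revolutions around a supermassive black hole. A method for computing the wave-forms (WFs) must therefore be accurate, cheap per time step, and reliable over long times. When the large body does not rotate, each radiative multipole obeys the equation of Regge and Wheeler \cite{rw} or of Zerilli \cite{ze}. The solution of these RWZ equations is discontinuous at the particle.

The classical time-domain scheme relates the four corners of a null cell \cite{gpp}. Lousto and Price \cite{lp} adapted it to a falling particle, and Martel \cite{ma} to generic orbits. Aoudia and Spallicci \cite{as} replaced the integration of the source by the jump conditions. This indirect method reached fourth order for radial fall \cite{rsac}. Ritter, Aoudia, Spallicci and Cordier \cite{rasc} then applied it to generic geodesics at second order. Their paper is our starting point.

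On the null grid, higher order has come with a larger stencil. The fourth order algorithms of Lousto \cite{lo}, Haas \cite{ha}, and Barack and Sago \cite{bs} draw on nodes outside the cell; the version in \cite{rasc} has ten nodes. O'Toole, Ottewill and Wardell \cite{oow} reach sixth order for the homogeneous equation with further past data. Richardson extrapolation was abandoned in \cite{bs}, because the local error is irregular along an eccentric orbit.

The most accurate time-domain codes leave the null grid. They use discontinuous Galerkin \cite{fhl} or pseudo-spectral \cite{cs} subdomains attached to the particle, or collocation corrected by high order jumps \cite{mobb,gds}. Recently, Vaswani {\it et al.} \cite{vblp} have used comoving hyperboloidal coordinates at fourth order. Bishoyi {\it et al.} \cite{bfkgv} report spectral accuracy for eccentric orbits, with fluxes correct to $10^{-10}$. In these methods the work per node grows with the order, and the rates are, as far as we know, established by numerical tests. Ljungberg Rydin and Almquist \cite{la} do prove high order convergence for a moving point source. Their proof concerns the advection equation, a constant source velocity, and times after the source has been turned off.

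Here we prove that the original four-point cell attains any order. We ask the grid values to approximate a transform $P\psi$ of the wave-function $\psi$, where $P=1+\cO(h^2)$ is a differential operator. We construct $P$ together with a modified potential so that the truncation error cancels to any prescribed order, and so that $P=1$ at infinity. The resulting error bound holds in the maximum norm on the whole exterior, for an accelerated particle and for all times.

The idea of approximating a transformed solution is known for ordinary differential equations as effective order, or processing \cite{bu}. Combined with a modified potential, it raises the St\"ormer-Verlet method to fourth order \cite{ro,lss}. Geevers \cite{ge} uses processing to double the order of finite elements for waves. Closest in spirit are the optimal grids of Druskin, Knizhnerman and Moskow \cite{dk,dm}. There, the nodes of a three-point scheme are placed so that the Neumann-to-Dirichlet map at fixed points converges exponentially. Our grid is uniform, time is discretised as well, and the source moves. We know of no earlier construction of arbitrary order on the four-point cell.

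Section II builds the scheme. Section III states and proves the error bounds. The appendixes contain the stability estimate (A), the bounds on the exact solution (B), and the bounds on the coefficients (C). The work is analytical, and no simulation is reported.

Units are geometric, with $2M=1$ for the black hole mass $M$. The letter $K$ denotes constants that may change from line to line and never depend on $h$ or on time.

\section{The modified indirect method}

\subsection{The RWZ formalism}

Fix a mode with $\ell\ge2$ and a parity. Let $x=r+\ln(r-1)$ be the tortoise coordinate, and set
\beq
z=1/r~,\quad f=1-z~,\quad w=z^2f=-dz/dx~,\quad L=\ell(\ell+1)=2(\lambda+1)~.
\eeq
With $u=t-x$, $v=t+x$ and $\Box=\partial_t^2-\partial_x^2=4\partial_u\partial_v$, the wave-function is the retarded solution of
\beq
-(\Box+V)\psi=G(t)\,\delta(x-x_p(t))+F(t)\,\delta'(x-x_p(t))~.
\label{rwz}
\eeq
The source $\mathcal{G}\delta(r-r_p)+\mathcal{F}\delta'(r-r_p)$ of \cite{rasc} has this form, with $F=\mathcal{F}/f_p^2$ and $G=\mathcal{G}/f_p+\mathcal{F}/(r_pf_p)^2$, where $f_p=f(r_p)$. The odd and even potentials are
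\beq
V_o=w\,(L-3z)~,\qquad
V_e=\frac w3\left[2\lambda+3z+\frac{8\lambda^2(2\lambda+3)}{(2\lambda+3z)^2}\right]~.
\eeq
Both are positive. For $x\ge1$ we have $w=x^{-2}+\cO(x^{-5/2})$ and $V=Lx^{-2}+\cO(x^{-5/2})$.

Let $\cA$ be the set of functions holomorphic in $|z|<4/3$ and real for real $z$. Since $\lambda\ge2$, both potentials lie in $w\cA$. A prime denotes $d/dx=-w\,d/dz$. The primitive vanishing at infinity is $Ig=-\int_x^\infty g\,dx=-\int_0^z(g/w)\,dz$. Hence
\beq
\cA'\subset w\cA~,\qquad (w\cA)'\subset zw\cA~,\qquad I(w\cA)\subset z\cA~.
\label{classes}
\eeq

\subsection{Motion and source}

We need only the following properties of the motion.
\begin{itemize}
\item[(H)] The functions $x_p,F,G$ are smooth on $\mathbb R$, and bounded together with each of their derivatives. Moreover $|x_p|\le X$, $|\dot x_p|\le\nu<1$, and $F=G=0$ for $t\le0$.
\item[(H$_\sigma$)] In addition, their $n$-th derivatives are bounded by $K^{n+1}n!^\sigma$, for some $\sigma>1$.
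\end{itemize}
Consider a geodesic of eccentricity $0\le e<1$ and semi-latus rectum $p>6+2e$, zoom-whirl orbits included. Its radius is analytic and periodic in $t$, and its azimuth is linear plus analytic and periodic. The source coefficients are thus analytic and bounded in a strip around the real $t$ axis.

As is customary, we multiply the source by a ramp rising from $0$ to $1$ on $0<t<\tau$. For $a>0$, the ramp $\{1+\exp[(\tau/t)^a-(\tau/(\tau-t))^a]\}^{-1}$ is of Gevrey class $1+1/a$; the case $a=1$ is used in \cite{bfkgv}. So every such orbit satisfies (H$_\sigma$), with $\sigma$ as close to $1$ as desired.

\subsection{Jump conditions}

Let $\psi^+$ and $\psi^-$ be the solution on the right and on the left of the particle. They extend as smooth homogeneous solutions to $\Omega_\pm=\{\pm(x-x_p)\ge-1\}$, see App.~\ref{appB}. We write $J=\psi^+-\psi^-$. For a differential operator $D$, the jump $\jump{D\psi}$ is the value of $DJ$ on the world line. Put
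\beq
\alpha_n=\jump{\partial_t^n\psi}~,\qquad \beta_n=\jump{\partial_t^n\partial_x\psi}~.
\eeq

\paragraph*{Lowest jumps.} The coefficients of $\delta'$ and $\delta$ in Eq.~(\ref{rwz}) give
\beq
(1-\dot x_p^2)\alpha_0=F~,\qquad (1-\dot x_p^2)\beta_0=G-2\dot x_p\dot\alpha_0-\ddot x_p\alpha_0~.
\eeq

\paragraph*{Higher jumps.} Differentiating along the world line and using $\partial_x^2J=(\partial_t^2+V)J$, we get
\beq
\alpha_{n+1}=\dot\alpha_n-\dot x_p\beta_n~,\qquad
(1-\dot x_p^2)\beta_{n+1}=\dot\beta_n-\dot x_p\dot\alpha_{n+1}-\dot x_pV(x_p)\alpha_n~.
\label{jumps}
\eeq
The homogeneous equation reduces every other jump to these. This is the hierarchy of \cite{rasc}, written in the tortoise coordinate.

\subsection{Numerical implementation}

\subsubsection{Domain, initial conditions and notation}

The nodes are the points with $u,v\in2h\mathbb Z$. The cell of centre $(t,x)$ has corners $A=(t+h,x)$, $B=(t,x-h)$, $C=(t,x+h)$ and $E=(t-h,x)$. The numerical solution $\phi$ vanishes for $t\le0$. Each value then depends on finitely many cells, and no boundary condition is imposed.

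For a potential $W(x)$, define on each cell
\beq
\cL\phi=\frac{\phi_A+\phi_E-\phi_B-\phi_C}{h^2}+W(x)\,\bar\phi~,\qquad \bar\phi=\frac{\phi_A+\phi_E}2~.
\label{L}
\eeq
For smooth $\phi$, the first term equals $\langle\Box\phi\rangle$, the mean of $\Box\phi$ over the cell. With $s=\partial_t^2$, the Taylor series at the centre is
\beq
\cL\sim\sum_{m\ge0}h^{2m}\left[M_m\Box+\frac{Ws^m}{(2m)!}\right]~,\qquad
M_m=\frac2{(2m+2)!}\sum_{i=0}^m s^i\partial_x^{2m-2i}~.
\label{Lseries}
\eeq

\subsubsection{Modified potential and wave-function}

On homogeneous solutions, $\partial_x^2$ can be replaced by $s+V$. We call $D=a+b\,\partial_x$ a {\it reduced operator} if $a$ and $b$ are polynomials in $s$ with coefficients in $\cA$. Identities between operators are understood on homogeneous solutions. Thus
\begin{align}
\partial_xD&=[a'+(s+V)b]+[a+b']\,\partial_x~,\label{dx}\\
-(\Box+V)D&=[a''+2(s+V)b'+V'b]+[2a'+b'']\,\partial_x~.\label{ZD}
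\end{align}

We look for formal series $W=\sum h^{2k}W_k$ and $P=\sum h^{2k}P_k$, with $W_0=V$ and $P_0=1$, such that $\cL P=0$. The order $h^0$ is the RWZ equation. By Eq.~(\ref{Lseries}), the order $h^{2k}$, $k\ge1$, reads
\beq
-(\Box+V)P_k-W_k=S_k~,\qquad
S_k=\sum_{m=1}^kM_m\Box P_{k-m}+\sum_{\substack{i+j+m=k\\ i,j<k}}\frac{W_is^mP_j}{(2m)!}~.
\label{hom}
\eeq

\begin{proposition}\label{formal}
Equations (\ref{hom}) can be solved for all $k\ge1$, with $W_k\in zw\cA$ and with $P_k$ a reduced operator of order at most $2k-1$ whose coefficients lie in $z\cA$. For odd parity, $W_k$ and these coefficients are polynomials in $1/r$.
\end{proposition}

\begin{proof}
Assume the claim for the indices below $k$. By Eqs.~(\ref{classes}, \ref{ZD}), for $j<k$ the operator $\Box P_j$ has order at most $2j$ and coefficients in $w\cA$. By Eq.~(\ref{dx}), $S_k=S^0+S^1\partial_x$ then has order at most $2k$ and coefficients in $w\cA$. The degrees of $S^0$ and $S^1$ in $s$ are therefore at most $k$ and $k-1$.

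Write $P_k=a+b\,\partial_x$. The $\partial_x$ component of Eq.~(\ref{hom}) is $2a'+b''=S^1$. It is solved by
\beq
a=\tfrac12\,(IS^1-b')~.
\label{reca}
\eeq
The other component becomes
\beq
2sb'+\cM b-W_k=S^0-\tfrac12(S^1)'=:\sum_{j=0}^kg_js^j~,\qquad
\cM b=-\tfrac12b'''+2Vb'+V'b~.
\eeq
We put $b=\sum_{j<k}b_js^j$ and match the powers of $s$, starting from the highest:
\beq
b_k=0~,\qquad b_{j-1}=\tfrac12\,I(g_j-\cM b_j)\quad(j=k,\dots,1)~,\qquad W_k=\cM b_0-g_0~.
\label{recb}
\eeq
By Eq.~(\ref{classes}), $\cM$ maps $\cA$ into $zw\cA$. Each integrand thus lies in $w\cA$, and the coefficients of $a$ and $b$ lie in $z\cA$. Both have degree at most $k-1$ in $s$.

It remains to see that $g_0\in zw\cA$. The contribution of $(S^1)'$ is in this class. At $s=0$, each term of the first sum in $S_k$ is $\partial_x$ applied to an operator with coefficients in $w\cA$. By Eq.~(\ref{dx}), its contribution to $S^0$ is in $zw\cA$. In the second sum only $m=0$ survives. Then $j\ge1$, and $W_iP_j$ has coefficients in $zw\cA$.

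For odd parity, the same argument applies with polynomials in place of $\cA$.
\end{proof}

The operator $\cM$ is the one of the Lenard recursion in Korteweg-de Vries theory \cite{gd}. Here its role is to remove the time derivatives from the truncation error, one power of $s$ at a time. What is left is a function of $x$, which the potential absorbs.

\subsubsection{Algorithm}

Choose $N\ge1$. From now on $W$ and $P$ denote the finite sums
\beq
W=\sum_{k<N}h^{2k}W_k~,\qquad P=\sum_{k<N}h^{2k}P_k~,\qquad\text{and}\qquad \kappa(x)=\left(1+\tfrac12h^2W\right)^{-1}~.
\eeq
The table of $\kappa$ does not depend on time or on the orbit.

\paragraph{Empty cells.} If the four corners lie on the same side of the world line, we impose $\cL\phi=0$, that is
\beq
\phi_A=\kappa\,(\phi_B+\phi_C)-\phi_E~.
\label{empty}
\eeq

\paragraph{Full cells.} At a node $i=(t,x)$, let $d=x-x_p(t)$. Set $\theta_i=1$ if $d>0$ and $\theta_i=0$ otherwise, so that a node on the world line counts as lying on the left. The modified junction term is
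\beq
\xi_i=\sum_{k<N}h^{2k}\sum_{m=0}^{2N-2k}\frac{d^m}{m!}\,\jump{\partial_x^mP_k\psi}(t)~.
\label{xi}
\eeq
It involves only jumps of order at most $2N$. We continue the three known values to the side of $A$ and apply the same formula:
\beq
\phi_A=\kappa\,(\tilde\phi_B+\tilde\phi_C)-\tilde\phi_E~,\qquad
\tilde\phi_i=\phi_i+(\theta_A-\theta_i)\,\xi_i~.
\label{full}
\eeq
This covers every way of crossing the cell. A full cell has $|d|\le h$ at its centre and $|d|\le2h$ at its corners. There are thus at most two full cells per time step.

\paragraph{2\textsuperscript{nd} order.} For $N=1$ we have $W=V$ and $P=1$. This is a four-point version of the scheme of \cite{rasc}.

\paragraph{4\textsuperscript{th} order.} Equation (\ref{hom}) gives
\beq
S_1=\tfrac13Vs-\tfrac1{12}(V''+V^2)-\tfrac16V'\partial_x~.
\eeq
No choice of $W_1$ cancels the term $Vs/3$, which is why $P_1$ is needed. With $U=\int_x^\infty V\,dx$, Eqs.~(\ref{reca}, \ref{recb}) yield
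\beq
P_1=-\tfrac16\,(V+U\partial_x)~,\qquad W_1=\tfrac1{12}\,(5V^2-V''-2UV')~,
\label{fourth}
\eeq
where
\beq
U_o=Lz-\frac32z^2~,\qquad U_e=\frac{2\lambda z}3+\frac{z^2}2+\frac{4\lambda(2\lambda+3)z}{3(2\lambda+3z)}~.
\eeq

The flat potential $V=2/x^2$ provides an independent check of Eq.~(\ref{fourth}). Its outgoing waves are $\psi={\rm e}^{-i\omega u}[1+i/(\omega x)]$. For $W=2/(x^2-h^2)$, substitution shows that $\phi={\rm e}^{-i\omega u}[1+ih\cot(\omega h)/x]$ solves Eq.~(\ref{empty}) exactly. The two functions differ at finite $x$ and agree at infinity. The $h^2$ terms of $W$ and $\phi$ are $2/x^4$ and $-i\omega{\rm e}^{-i\omega u}/(3x)$, as Eq.~(\ref{fourth}) predicts.

\section{WFs from generic orbits}

\subsection{Circular and elliptic orbits}

For a function $g$, let $g_\infty(u)$ be its limit as $v\to\infty$ at fixed $u$. The error at a node is $\eps=\phi-P\psi^\pm$, the sign being that of the side of the node.

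\begin{theorem}\label{main}
Let $\phi$ be computed by Eqs.~(\ref{empty}--\ref{full}).

(i) Assume {\rm(H)}. For each $N\ge1$ there are $h_N,K_N>0$ such that, for $h\le h_N$,
\beq
|\eps|\le K_Nh^{2N}\ \text{ at every node,}\qquad
\sup_{u\in2h\mathbb Z}|\phi_\infty(u)-\psi_\infty(u)|\le K_Nh^{2N}~.
\label{bound}
\eeq
Along any edge of a cell, $\eps$ changes by at most $K_Nh^{2N+1}$.

(ii) Assume {\rm(H$_\sigma$)}. There are $c,K>0$ such that, for small $h$ and $N=\lfloor ch^{-1/\sigma}\rfloor$, Eq.~(\ref{bound}) holds with $K\exp(-ch^{-1/\sigma})$ in place of $K_Nh^{2N}$.
\end{theorem}

The proof rests on two lemmas. We say that a function $\cR$ on the cells has {\it size} $\eta$ if $\cR=\cR_1+\cR_2$, where, in terms of the coordinates of the cell centre:
\begin{itemize}
\item[(a)] $|\cR_1|\le\eta w$, and there is $\rho(u)$ with $|\rho|\le\eta$ and $|\cR_1-\rho(u)x^{-2}|\le\eta x^{-5/2}$ for $x\ge1$;
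\item[(b)] $\cR_2=0$ for $|x|>X+1$, and $h\sum|\cR_2|\le\eta$ along each row of cells with constant $u$ or constant $v$.
\end{itemize}

\begin{lemma}\label{stab}
There are $h_0,K>0$, depending only on $V$ and $X$, with the following property. Let $h\le h_0$ and $|W-V|\le hzw$. Let $\eps$ be a grid function vanishing outside some forward light cone, such that $\cL\eps$ has size $\eta$. Then
\beq
|\eps|\le K\eta~,\qquad |\Delta_u\eps|\le K\eta hf~,\qquad|\Delta_v\eps|\le K\eta hz~,
\eeq
where $\Delta_u$ and $\Delta_v$ are the differences along the edges.
\end{lemma}

For $g$ on $\Omega_-$, put $\|g\|=\sup|g|$. For $g$ on $\Omega_+$, put $\|g\|=\sup|g|+\sup_{x\ge X+2}x^{1/2}|g-g_\infty(u)|$. Let $\partial^\gamma$ denote a derivative in $(t,x)$ of order $|\gamma|$.

\begin{lemma}\label{reg}
Under {\rm(H)} there are finite numbers $\Gamma_n$ such that
\beq
\|\partial^\gamma P_k\psi^\pm\|+\|w^{-1}\partial^\gamma\Box P_k\psi^\pm\|\le\Gamma_{2k+|\gamma|}\quad(k\ge0)~,\qquad
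|W_k|\le\Gamma_{2k}\,zw\quad(k\ge1)~.
\eeq
Under {\rm(H$_\sigma$)} one can take $\Gamma_n=K^{n+1}n!^\sigma$.
\end{lemma}

Lemma \ref{stab} is proved in App.~\ref{appA}, and Lemma \ref{reg} in Apps.~\ref{appB} and \ref{appC}.

\begin{proof}[Proof of Theorem \ref{main}]
The error vanishes outside a forward cone. On a given cell, let $\pm$ be the side of $A$. The scheme says that $\cL\tilde\phi=0$, and at each corner
\beq
\tilde\phi_i=(P\psi^\pm)_i+\eps_i+(\theta_A-\theta_i)(\xi-PJ)_i~.
\eeq
Hence $\cL\eps=\cR_1+\cR_2$, with $\cR_1=-\cL P\psi^\pm$ and $\cR_2=-\cL[(\theta_A-\theta)(\xi-PJ)]$.

\emph{The term $\cR_1$.} By Eq.~(\ref{L}),
\beq
-\cR_1=\sum_{j<N}h^{2j}\langle\Box P_j\psi^\pm\rangle+\sum_{i,j<N}h^{2i+2j}\,W_i\,\overline{P_j\psi^\pm}~.
\eeq
We expand each average about the centre by Taylor's formula, with integral remainder at total order $h^{2N}$. Terms with $i+j\ge N$ are left unexpanded. Odd powers of $h$ vanish by symmetry, and the even powers below $h^{2N}$ cancel by Eq.~(\ref{hom}). There remain $N+N^2$ terms, of three types:
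\begin{itemize}
\item $h^{2N}$ times an average of $\partial^\gamma\Box P_j\psi^\pm$, with $|\gamma|=2N-2j$;
\item $h^{2N}W_i$ times an average of $\partial_t^{2N-2i-2j}P_j\psi^\pm$, with $i+j<N$;
\item $h^{2i+2j}W_i\overline{P_j\psi^\pm}$, with $N\le i+j\le2N-2$.
\end{itemize}
The weights of these averages are the same in every cell, and their total variation is at most one.

If $\|g\|\le1$, then $wg$ and $Vg$ satisfy (a) with $\eta=K$, where $\rho=g_\infty$ and $\rho=Lg_\infty$ respectively. This remains true when either factor is evaluated at a fixed displacement of length at most $h$ from the centre. A term containing $W_i$ with $i\ge1$ is $\cO(zw)$, and satisfies (a) with $\rho=0$. By Lemma \ref{reg}, $\cR_1$ satisfies (a) with $\eta=\cO(h^{2N})$.

\emph{The term $\cR_2$.} It vanishes on empty cells. At the corners of a full cell, Taylor's formula in $x$ gives
\beq
|\xi-PJ|\le2\Gamma_{2N+1}\sum_{k<N}h^{2k}\frac{(2h)^{2N-2k+1}}{(2N-2k+1)!}\le K\Gamma_{2N+1}h^{2N+1}~.
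\label{xierr}
\eeq
Along a null row, the value of $d$ at the centres changes monotonically, by at least $(1-\nu)h$ per cell. A row therefore contains at most $1+2/(1-\nu)$ full cells. So (b) holds with $\eta=K\Gamma_{2N+1}h^{2N}$.

\emph{Part (i).} For fixed $N$ we have $W-V=\cO(h^2zw)$. Lemma \ref{stab} then applies for small $h$, and gives the bounds on $\eps$ and on its differences.

Since $\phi$ is bounded and $W=\cO(w)$ is summable, summing the scheme along a row of constant $u$ shows that $\Delta_u\phi$ has a limit as $v\to\infty$. As $\phi=0$ for sufficiently negative $u$, the limit $\phi_\infty$ exists. The coefficients of $P-1$ lie in $z\cA$, so $(P\psi^+)_\infty=\psi_\infty$. This proves Eq.~(\ref{bound}).

\emph{Part (ii).} Now $\Gamma_m\Gamma_n\le K\Gamma_{m+n}$. For $n\le4N$ and $c$ small enough,
\beq
h^n\Gamma_n\le K\,(Khn^\sigma)^n\le K\,[K(4c)^\sigma]^n\le K{\rm e}^{-n}~.
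\eeq
It follows that $h^{2k}\Gamma_{2k}\le Kh^2k^{2\sigma}{\rm e}^{-2k}$ for $1\le k<N$. Thus $|W-V|\le Kh^2zw$ uniformly in $N$, and Lemma \ref{stab} applies for small $h$. The estimates above show that $\cL\eps$ has size
\beq
KN^2\max_{N\le k\le2N}h^{2k}\Gamma_{2k}+Kh^{2N}\Gamma_{2N+1}\le K(N^2+h^{-1})\,{\rm e}^{-2N}\le K\exp(-ch^{-1/\sigma})~.
\eeq
The constant of Lemma \ref{stab} does not depend on $N$, and the claim follows.
\end{proof}

\subsection{Fluxes, and values at finite radius}

At infinity the grid values need no correction. At finite radius they differ from $\psi$ by $\cO(h^2/r)$, up to the error (\ref{bound}), and we remove this difference locally. Define
\beq
Q=\sum_{k<N}h^{2k}Q_k~,\qquad Q_0=1~,\qquad Q_k=-\sum_{j=1}^kQ_{k-j}P_j~.
\eeq
Then $QP=1+\cO(h^{2N})$. For $k\ge1$, $Q_k$ has order less than $2k$ and coefficients in $\cA$.

Take a point on the side $\pm$, possibly on the world line, and a block of $(2N+1)\times(2N+1)$ nodes around it. Continue the nodal values to that side as in Eq.~(\ref{full}). Let $\Pi$ be their interpolating polynomial, of degree $2N$ in each of $u$ and $v$. This is done only where output is wanted.

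\begin{corollary}
Assume {\rm(H)} and fix $N$. At the chosen point, and uniformly in its position and time,
\beq
Q\Pi-\psi^\pm=\cO(h^{2N})~,\qquad
\partial^\gamma(Q\Pi-\psi^\pm)=\cO(h^{2N+1-|\gamma|})\quad(1\le|\gamma|\le2N)~.
\eeq
The energy and angular momentum fluxes of the mode at infinity, computed by interpolating $\phi_\infty$ with degree $2N$, have error $\cO(h^{2N})$ uniformly in $u$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, on the block $\eps$ equals a constant $\cO(h^{2N})$ plus $\cO(h^{2N+1})$. The continued nodes have $d=\cO(h)$, so $\xi-PJ=\cO(h^{2N+1})$ there, as in Eq.~(\ref{xierr}). The function $P\psi^\pm$ differs by $\cO(h^{2N+1})$ from its Taylor polynomial of degree $2N$, which the interpolation reproduces.

Hence $\Pi-P\psi^\pm$ is $\cO(h^{2N})$, and its derivatives of order $m\ge1$ are $\cO(h^{2N+1-m})$. Applying $h^{2k}Q_k$ does not worsen these bounds, since $Q_k$ has order less than $2k$. Together with $QP=1+\cO(h^{2N})$, this gives the first claim.

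The same argument in the single variable $u$ gives $\psi_\infty$ and $d\psi_\infty/du$ with error $\cO(h^{2N})$. The fluxes are quadratic in these two bounded quantities.
\end{proof}

\subsection{Parabolic, hyperbolic and plunging orbits}

On these orbits $x_p$ is unbounded. However, $u\to\infty$ along the world line. After the switch-on, only a compact arc can influence the region $u\le u_0$, both in Eq.~(\ref{rwz}) and in the scheme. A slightly longer arc, with its source, can be extended so as to satisfy (H$_\sigma$). The theorem and its corollary therefore hold for $u\le u_0$, with constants that now depend on $u_0$.

\section{Conclusions and perspectives}

The second order result of \cite{rasc} for generic orbits has been raised to every order. The scheme has three features: i) every cell uses its four corners only, and an empty cell costs three operations at any order; ii) the order is proved at infinity, at finite radius and at the particle, uniformly in time for bound orbits; iii) when the order is tied to the step, the WF converges faster than any power of $h$. For a tolerance $\delta$ on a fixed region, $\cO(\delta^{-1/N})$ cells suffice, against $\cO(\delta^{-1})$ at second order.

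The results hold mode by mode and in exact arithmetic. The constant of Lemma \ref{stab} comes from a compactness argument, so its dependence on $\ell$ is not known. The WF $\phi_\infty$ is a limit along the grid, and a finite computation returns the field at a finite radius. Running times remain to be compared with those of spectral codes.

The recursion (\ref{reca}, \ref{recb}) uses little more than the time independence and the decay of the potential. It would be of interest to extend it to coupled systems, such as the field equations in the harmonic gauge.

\appendix

\section{Stability for all times}\label{appA}

We prove Lemma \ref{stab}. We first bound the error everywhere by its values in a fixed range of radii. We then follow a standard pattern, in which compactness reduces an estimate to a Liouville theorem. We may take $\eps$ real.

For $T\in2h\mathbb Z$, let $\cU_T=\{\min(u,v)\le T\}$. This is a union of cells, and it contains the causal past of each of its points. Let $m_T=\sup_{\cU_T}|\eps|$. Let $m_T^R$ be the same supremum restricted to $|x|\le R+2$, where $R\ge X+3$ will be fixed below. The constants $K$ do not depend on $R$.

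\subsection{Null differences}

The equation $\cL\eps=\cR$ reads
\beq
(\eps_A-\eps_C)-(\eps_B-\eps_E)=(\eps_A-\eps_B)-(\eps_C-\eps_E)=h^2(\cR-W\bar\eps)~.
\eeq
We sum it along a null row, starting from the past. Since $|w'|\le Kw$, sums of $hw$ are bounded by multiples of $\int_{-\infty}^xw=f$ and $\int_x^\infty w=z$. On $\cU_T$ we obtain
\beq
|\Delta_u\eps|\le Kh(m_T+\eta)f~,\qquad|\Delta_v\eps|\le Kh(m_T+\eta)z~.
\label{edges}
\eeq
It therefore suffices to prove $m_T\le K\eta$.

The same summation shows that $m_T$ is finite. Indeed, $n(u)=\max_{v\le v_1}|\eps(u,v)|$ satisfies $n(u+2h)\le n(u)+Kh[\eta+n(u)+n(u+2h)]$, with $K$ independent of $v_1$. For $Kh\le1/2$, induction from the first non-zero row bounds $\eps$ on $u\le T$. The region $v\le T$ is treated alike.

\subsection{Near the horizon}

From a node of $\cU_T$ with $x<-R$, follow the line of constant $v$ into the past until $x\ge-R$. Since $\int_{-\infty}^{-R}f\,dx\le{\rm e}^{-R}$, Eq.~(\ref{edges}) gives
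\beq
|\eps|\le m_T^R+K{\rm e}^{-R}(m_T+\eta)~.
\label{near}
\eeq

\subsection{Far zone}

For a point $(t_0,x_0)$ with $x_0>0$, the Riemann function of $\Box+L/x^2$ is
\beq
\Psi=\mathsf P_\ell\!\left(1-\frac{(u_0-u)(v_0-v)}{2xx_0}\right)\qquad\text{on}\quad\mathcal D=\{u\le u_0\le v\le v_0\}~,
\eeq
where $\mathsf P_\ell$ is the Legendre polynomial. Legendre's equation gives $4\Psi_{uv}+Lx^{-2}\Psi=0$. We have $\Psi=1$ on $u=u_0$ and on $v=v_0$, and $\Psi=(-1)^\ell$ on $v=u_0$.

Put $\mu=\min(x,x_0)$. On $\mathcal D$ we have $u_0-u\le2x$ and $v_0-v\le2x_0$, so that $|\Psi|\le1$ and $|\nabla\Psi|\le K/\mu$. The section of $\mathcal D$ at fixed $x$ has length $2\mu$.

Let $g$ be continuous and smooth on each cell, and let it vanish for $x\le1$ and outside a forward cone. Integrating $\Psi g_{uv}-\Psi_{uv}g=\partial_v(\Psi g_u)-\partial_u(\Psi_vg)$ over $\mathcal D$, we find
\beq
g(t_0,x_0)=\frac12\iint_{\mathcal D}\Psi\,(\Box+Lx^{-2})g\;dt\,dx~.
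\label{riemann}
\eeq
The cell edges do not contribute, because $g_u$ is continuous across the lines of constant $v$.

Let $\hat\eps$ be the interpolant of $\eps$ that is bilinear in $(u,v)$ on each cell. On a cell whose centre has coordinates $u_c$ and $x_c$, we have $\Box\hat\eps=\cR-W(x_c)\bar\eps$ and $\langle\hat\eps\rangle=\bar\eps-h^2\Box\hat\eps/4$. Hence, in $\cU_T$ and for $x\ge R$,
\beq
(\Box+Lx^{-2})\hat\eps=\frac{\rho(u_c)}{x^2}+\frac L{x^2}\left(\hat\eps-\langle\hat\eps\rangle\right)+\cO\!\left((m_T+\eta)x^{-5/2}\right)~.
\label{split}
\eeq
Let $\chi(x)$ be a translate of a fixed smooth step, equal to $0$ for $x\le R$ and to $1$ for $x\ge R+1$. We apply Eq.~(\ref{riemann}) to $g=\chi\hat\eps$, at a node of $\cU_T$ with $x_0\ge R+2$. Then $\mathcal D$ is a union of cells of $\cU_T$. There are four contributions.
\begin{itemize}
\item The derivatives of $\chi$ produce $\chi''\hat\eps-2\partial_x(\chi'\hat\eps)$. After an integration by parts, this contributes at most $K_Rm_T^R$, with $K_R$ depending on $R$.
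\item Consider the first term of Eq.~(\ref{split}). If $u\le u_0-2(R+1)$, then $\chi=1$ on the whole segment $u_0\le v\le v_0$. On this segment $\int Lx^{-2}\Psi\,dv=-4[\Psi_u]_{v=u_0}^{v=v_0}=0$, because $\Psi$ is constant on both boundary lines. The remaining values of $u$ contribute at most $K\eta(R+1)\int_R^\infty x^{-2}dx\le K\eta$.
\item In the second term, $\hat\eps-\langle\hat\eps\rangle$ has zero mean on each cell and is bounded by $2m_T$. The weight $\chi\Psi x^{-2}$ varies over a cell by at most $Khx^{-2}/\mu$, plus $Khx^{-2}$ if the cell meets the support of $\chi'$. The contribution is at most $Khm_T/R$.
\item The last term contributes at most $K(m_T+\eta)\int_R^\infty x^{-3/2}dx$.
\end{itemize}
Thus $|\eps(t_0,x_0)|\le K_Rm_T^R+K\eta+KR^{-1/2}m_T$. We combine this with Eq.~(\ref{near}), and fix $R$ large enough to absorb the terms in $m_T$. With a new constant,
\beq
m_T\le K_R\,(m_T^R+\eta)~.
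\label{local}
\eeq

\subsection{Passage to the limit}

Suppose that the lemma is false. Then there are $h_n\to0$, and potentials, functions $\eps_n$ and times $T_n$, with $m_{T_n}=1$ and $\eta_n\to0$. By Eq.~(\ref{local}), $|\eps_n|\ge1/(2K_R)$ at some node of $\cU_{T_n}$ with $|x|\le R+2$. We translate time by a multiple of $2h_n$, so that this node has $\min(u,v)=0$. It then lies in a fixed compact set, and $|\eps_n|\le1$ on $\cU_0$.

By Eq.~(\ref{edges}), the $\hat\eps_n$ are uniformly Lipschitz on $\cU_0$. A subsequence converges locally uniformly to a function $y\not\equiv0$. By (a) and (b), the residuals tend to zero in $L^1_{\rm loc}$. Therefore, on $\cU_0$,
\beq
4y_{uv}+Vy=0~,\qquad|y|\le1~,\qquad|y_u|\le Kf~,\qquad|y_v|\le Kz~.
\label{ancient}
\eeq
We now show that Eq.~(\ref{ancient}) forces $y=0$, which is the desired contradiction.

\subsection{The limit vanishes}

Equation (\ref{ancient}) implies $y_u=-\frac14\int_{-\infty}^vVy\,dv$ and $y_v=-\frac14\int_{-\infty}^uVy\,du$. So $y$ is $C^2$, with bounded second derivatives. For $v\le0$, put $q(v)=-\frac14\int_{\mathbb R}Vy\,du$, the value of $y_v$ at the horizon. This function is Lipschitz, and $|y_v-q|\le Kf$.

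For $\tau\le0$, the energy on the cone $\min(u,v)=\tau$ is
\beq
\mathcal E(\tau)=\int_\tau^\infty\left(y_v^2+\tfrac14Vy^2\right)_{u=\tau}dv+\int_\tau^\infty\left(y_u^2+\tfrac14Vy^2\right)_{v=\tau}du~.
\eeq
By Eq.~(\ref{ancient}), the integrands are dominated by fixed integrable functions of $x$, so $\mathcal E$ is bounded. The identity $\partial_u(y_v^2+\frac14Vy^2)+\partial_v(y_u^2+\frac14Vy^2)=0$ gives, for $\tau_1<\tau_2\le0$,
\beq
\mathcal E(\tau_1)-\mathcal E(\tau_2)\ge\int_{\tau_1}^{\tau_2}q^2\,dv~.
\eeq
Thus $\mathcal E$ is non-increasing and $q\in L^2(-\infty,0)$. Being Lipschitz, $q$ tends to zero as $v\to-\infty$.

A subsequence of the translates $y(t-n,x)$ converges in $C^1_{\rm loc}$ to a bounded solution $\tilde y$ on the whole plane. Since $q\to0$, both $\tilde y_u$ and $\tilde y_v$ are $\cO(f)$. Fix $a$ and let $Y=\tilde y(t+a,x)-\tilde y(t,x)$. Then $Y$, $Y_u$ and $Y_v$ are all $\cO(f)$. We integrate $4Y_{uv}=-VY$ along both null directions from $x=-\infty$, and then integrate $Y_x=Y_v-Y_u$. For $m(x)=\sup_t|Y|$ this yields
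\beq
m(x)\le\int_{-\infty}^x(x-x')\,V(x')\,m(x')\,dx'~.
\eeq
As $V$ decays exponentially at $-\infty$, Gronwall's inequality gives $m=0$.

So $\tilde y$ is static, and $(\tilde y^2)''=2\tilde y'^2+2V\tilde y^2\ge0$. A bounded convex function on $\mathbb R$ is constant. Since $V>0$, it follows that $\tilde y=0$. By dominated convergence, $\mathcal E(-n)\to0$ along the subsequence. By monotonicity $\mathcal E\equiv0$, and so $y=0$. This proves Lemma \ref{stab}.

\section{Bounds on the exact solution}\label{appB}

Let $Y_n=(\alpha_n,\alpha_{n+1},\beta_n)$. We show that, with $K$ independent of $n$,
\beq
\|\partial_t^n\psi^\pm\|+\|\partial_t^n\partial_x\psi^\pm\|\le K\sup_t\,(|Y_n|+|Y_{n+1}|)~.
\label{exact}
\eeq

\subsection{Removal of the singularity}

When $t$ and $x$ exchange roles, the world line becomes a Cauchy curve. There is therefore a smooth homogeneous solution $J$ on the plane with $J=\alpha_0$ and $\partial_xJ=\beta_0$ on the world line. Points of the strip $|x|\le X+2$ have domains of dependence of bounded size. In this strip, $J$ vanishes at early times, and integration along characteristics gives $|J|+|\nabla J|\le K\sup|Y_0|$.

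Let $\chi_0(x)$ be smooth, equal to $1$ for $x\le X+1$ and to $0$ for $x\ge X+2$. Let $y$ be the retarded solution of
\beq
(\Box+V)y=\Sigma~,\qquad\Sigma=2\chi_0'\partial_xJ+\chi_0''J~.
\eeq
With $\mathcal H$ the Heaviside function, $y+\chi_0J\,\mathcal H(x-x_p)$ solves Eq.~(\ref{rwz}) and vanishes at early times. It thus equals $\psi$. The extensions used in the text are $\psi^-=y$ and $\psi^+=y+\chi_0J$.

\subsection{Boundedness and approach to infinity}

Let $y_h$ be the retarded solution of $\cL y_h=\Sigma$ with $W=V$. The sampled source has size $K\sup|\Sigma|$, so Lemma \ref{stab} bounds $y_h$ and its differences. For $t\le T$, the residual $\cL(y_h-y)$ has bounded support and is $\cO(h^2)$, with a constant depending on $T$. We apply Lemma \ref{stab} to this residual, cut off at $t=T$. By causality, $y_h\to y$ on compact sets. In the limit,
\beq
|y|+|y_u|/f+|y_v|/z\le K\sup|\Sigma|~.
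\label{ybound}
\eeq

Next, let $g$ be $y$ times a smooth step rising from $x=1$ to $x=2$. Then $|(\Box+Lx^{-2})g|\le Kx^{-5/2}\sup|\Sigma|$, and we use Eq.~(\ref{riemann}). As $x_0\to\infty$ at fixed $u_0$, the function $\Psi$, extended by zero, tends to $\Psi_\infty=\mathsf P_\ell(1-(u_0-u)/x)$ on $\{u\le u_0\le v\}$.

On $\mathcal D$, the two arguments of $\mathsf P_\ell$ differ by $(u_0-u)(v-u_0)/(2xx_0)\le x/(2x_0)$. On the rest of that region, $x>x_0$. Hence $|\Psi-\Psi_\infty|\le K\min(1,x/x_0)$, and for $x_0\ge2$
\beq
|y(t_0,x_0)-y_\infty(u_0)|\le K\sup|\Sigma|\int_1^\infty\min(1,x/x_0)\,x^{-3/2}dx\le Kx_0^{-1/2}\sup|\Sigma|~.
\eeq

This proves $\|\psi^\pm\|\le K\sup|Y_0|$. The construction commutes with $\partial_t$, and the Cauchy data of $\partial_t^nJ$ are $Y_n$. So $\|\partial_t^n\psi^\pm\|\le K\sup|Y_n|$. Finally, $\partial_x=2\partial_v-\partial_t$ and Eq.~(\ref{ybound}) give the rest of Eq.~(\ref{exact}).

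\subsection{Growth of the jumps}

Under (H), each $Y_n$ is bounded. By Eq.~(\ref{jumps}), $Y_{n+1}=\mathsf A(t)\dot Y_n+\mathsf B(t)Y_n$, with matrices that do not depend on $n$. Under (H$_\sigma$), the $i$-th derivatives of $\mathsf A$, $\mathsf B$ and $Y_0$ are bounded by $K_0^{i+1}i!^\sigma$, for some $K_0\ge1$. We use Leibniz's rule and the inequality $\binom mi\,i!^\sigma(n+m+1-i)!^\sigma\le(n+m+1)!^\sigma$. Induction on $n$ gives
\beq
|d^mY_n/dt^m|\le K_0\,(8K_0^2)^n\,(2K_0)^m\,(n+m)!^\sigma~.
\eeq
The right-hand side of Eq.~(\ref{exact}) is then at most $K^{n+1}n!^\sigma$.

\section{Growth of the coefficients}\label{appC}

For $a\in\cA$ we have $\|ag\|\le K\|g\|\max_{0\le z\le1}(|a|+|da/dz|)$. The first part of Lemma \ref{reg} thus follows from Proposition \ref{formal} and Eq.~(\ref{exact}). It remains to bound $\Gamma_n$ under (H$_\sigma$).

\subsection{Norms}

We use Nagumo's norms \cite{na} on the disc of radius $\varrho=5/4$:
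\beq
|a|_n=\frac1{n!}\,\sup_{|z|<\varrho}\,(1-|z|/\varrho)^n\,|a(z)|~.
\eeq
They satisfy
\beq
|a|_{n+1}\le|a|_n~,\quad|ab|_{m+n}\le|a|_m|b|_n~,\quad|da/dz|_{n+1}\le{\rm e}\,|a|_n~,\quad
\Big|\int_0^za\,dz\Big|_{n-1}\le2\varrho\,|a|_n\ \ (n\ge2)~.
\eeq
The third inequality is Cauchy's estimate on a circle of radius $(\varrho-|z|)/(n+1)$. The fourth follows by radial integration. In particular, $|w^{-1}\cM b|_{n+3}\le K_1|b|_n$, with $K_1$ independent of $n$. Fix $\vartheta\ge1$ with $\vartheta^2\ge2\varrho K_1$.

Put $\partial^{(j)}=\partial_t^j$ for even $j$, and $\partial^{(j)}=\partial_t^{j-1}\partial_x$ for odd $j$. For a reduced operator $D=\sum_{j\le n}a_j\partial^{(j)}$, let $|D|_n=\sum_j\vartheta^j|a_j|_{n-j}$. Then $|aD|_{m+n}\le|a|_m|D|_n$. By Eqs.~(\ref{dx}, \ref{ZD}), with $K$ independent of $n$,
\beq
|\partial_xD|_{n+1}+|w^{-1}\partial_x(wD)|_{n+1}+|sD|_{n+2}+|w^{-1}\Box D|_{n+2}\le K|D|_n~.
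\label{ops}
\eeq

\subsection{The recursion}

For $1\le j\le k$, Eq.~(\ref{recb}) gives
\beq
|b_{j-1}|_{2k-2j+1}\le\varrho\,|g_j/w|_{2k-2j+2}+\varrho K_1|b_j|_{2k-2j-1}~,
\eeq
the last term being absent for $j=k$. We multiply by $\vartheta^{2j-1}$ and sum over $j$. By the choice of $\vartheta$, the last terms are absorbed on the left. Hence $|b\,\partial_x|_{2k}\le K|S_k/w|_{2k+2}$. Using Eq.~(\ref{reca}) and the formula for $W_k$, we get
\beq
y_k:=|P_k|_{2k}+|W_k/w|_{2k+2}\le K|S_k/w|_{2k+2}~.
\eeq
We estimate $S_k$ by Eq.~(\ref{ops}). Since $y_0\ge1$, both of its sums are covered by
\beq
y_k\le\sum_{\substack{i+j+m=k\\ i,j<k}}K^{m+1}y_iy_j\qquad(k\ge1)~.
\eeq
The series $\sum_{k\ge1}y_k\zeta^k$ is therefore majorised, term by term, by the solution $Z(\zeta)$ of
\beq
Z=K\left[\frac{(y_0+Z)^2}{1-K\zeta}-y_0^2-2y_0Z\right]~,\qquad Z(0)=0~.
\eeq
At $\zeta=0$ the right-hand side is $KZ^2$. By the implicit function theorem, $Z$ is analytic near $0$. With a new constant, $y_k\le K^{k+1}$.

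\subsection{Return to the real domain}

For $|z|\le9/8$ we have $|a|+|da/dz|\le K^{n+1}n!\,|a|_n$. For $k\ge1$, the maximum principle on this disc, applied to $W_k/(zw)$, gives $|W_k|\le K^{2k+1}(2k)!\,zw$ on $0\le z\le1$.

For a reduced operator $D$ of order at most $n$, App.~\ref{appB} and the inequality $(n-j)!\,j!^\sigma\le n!^\sigma$ give
\beq
\|D\psi^\pm\|+\|\partial_tD\psi^\pm\|\le K^{n+1}\,n!^\sigma\,|D|_n~.
\eeq
Each of $\partial^\gamma P_k$ and $w^{-1}\partial^\gamma\Box P_k$ is of the form $D$ or $\partial_tD$. By Eq.~(\ref{ops}) and the bound on $y_k$, we have $|D|_n\le K^{n+1}$ for $n=2k+|\gamma|+2$. The shift of the index by two is absorbed in $K$. Thus $\Gamma_n=K^{n+1}n!^\sigma$ is admissible, and Lemma \ref{reg} is proved.

\end{document}
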